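\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\shU}{\mathcal{U}}
\newcommand{\shY}{\mathcal{Y}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
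\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[The Jacobian problem for affine Calabi--Yau varieties]
{Periods and \'etale endomorphisms: the generalized Jacobian conjecture for
affine Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a smooth anticanonical divisor in a Fano manifold $Y$ of dimension
$n\ge2$. Miyanishi's generalized Jacobian conjecture predicts that every \'etale
endomorphism of $Y\setminus D$ is an automorphism. It is known to fail for the
complement of every smooth plane cubic.

We show that a non-invertible \'etale endomorphism rescales the logarithmic
volume form by more than the Hodge--Riemann relations allow, unless the periods
of this form are torsion. We also show that \'etale endomorphisms extend over
certain degenerations of $(Y,D)$, where vanishing spheres give a second
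obstruction. We conclude that the conjecture holds for very general $D$ when $Y$
is any del Pezzo surface or Fano complete intersection other than $\PP^2$, and
for two further classes of Fano manifolds. In particular, it holds for a very
general affine cubic surface and for the complement of a very general
hypersurface of degree $n+1$ in $\PP^n$, $n\ge3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents


\section{Periods obstruct \'etale endomorphisms of affine Calabi--Yau varieties}

\subsection{The generalized Jacobian conjecture}
We work over $\CC$. In \cite{Mi85}, Miyanishi asked whether an \'etale morphism
\[
f:U\longrightarrow U
\]
from a smooth variety to itself is necessarily finite. If so, $U$ is said to
satisfy the \emph{generalized Jacobian conjecture}. The case $U=\Aff^n$ is the
classical Jacobian conjecture.

The answer depends on the logarithmic Kodaira dimension $\bar\kappa(U)$. It is
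positive for varieties of log general type by a theorem of Iitaka
\cite[Ch.\,11]{Ii}. For $\bar\kappa=-\infty$ there are many counterexamples, among
them the surfaces of Dubouloz and Palka \cite{DP} and, by the example announced
by Alp\"oge in July 2026, the affine spaces of dimension at least three, see
\cite{Ga}.

We study the borderline case $U=Y\setminus D$, with $Y$ a Fano manifold and $D$ a
smooth anticanonical divisor. Here $\bar\kappa(U)=0$, and every dominant
endomorphism is \'etale. The simplest such variety, the complement of a plane
cubic, violates the conjecture, and so does its universal cover, an affine cubic
surface \cite[\S2.2]{Mi03}, \cite[Rem.\,4.2]{DP}. The closest positive result we
know concerns singular $D$. Abboud \cite[Thm.\,6.6]{Ab} proved the conjecture for
the complement of a triangle of lines in a smooth cubic surface, using the action
of $f$ on a circle of valuations at infinity. No such circle exists for smooth
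$D$, and we are not aware of an earlier positive result for smooth $D$ in any
dimension $n\ge2$.

We prove that the plane cubic is exceptional. The argument centers on a single
number, the factor $c$ in
\[
f^*\Omega=c\cdot\Omega,
\]
where $\Omega$ is the volume form on $U$ with a simple pole along $D$. At infinity
one sees that $c$ is large unless $f$ is invertible. But $f$ also multiplies every
period of $\Omega$ by $c$, and there are cycles in the interior of $U$ whose
periods cannot be stretched that much.

\subsection{Outline and main result}
We say that a variety has \emph{property~(J)} if all its dominant endomorphisms
are automorphisms. The proof has the following steps.

\subsubsection*{The multiplier (\S\ref{sec:problem})}
A residue computation gives $|c|^2=e\cdot\deg f$, with $e$ the ramification index
of $f$ along $D$. Moreover, $f$ is an automorphism if $e=1$. We also recall the
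counterexample for $\PP^2$ and give special counterexamples in every dimension.

\subsubsection*{Specialization (\S\ref{subsec:degenerations} and
\ref{subsec:specialization})}
A dominant endomorphism extends over any purely log terminal (plt) degeneration of
$(Y,D)$, with the same $c$. In particular, property~(J) for one smooth divisor
$D$ implies it for a very general one.

\subsubsection*{Vanishing spheres (\S\ref{subsec:spheres} and \ref{subsec:index})}
If $U$ acquires a node in such a degeneration, then $|c|=1$. The same holds for a
hyperbolic curve of nodes. We construct degenerations of the second kind for a
cyclic cover of $Y\setminus D$ when $Y=\PP^n$ with $n\ge3$, and more generally
when $Y$ has large index.

\subsubsection*{Period integrals (\S\ref{subsec:torsion}--\ref{subsec:nontorsion})}
The eigenvalues of $f_*$ on the primitive middle cohomology of $Y$ have modulus at
most $\sqrt{\deg f}$. Hence $U$ has property~(J) as soon as one period of $\Omega$
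is not a rational combination of periods over tubes around $D$
(Theorem~\ref{thm:criterion}). This criterion applies to individual pairs $(Y,D)$.

\subsubsection*{Del Pezzo surfaces (\S\ref{subsec:surfaces})}
For a surface, the criterion asks for a line bundle on $Y$ whose restriction to
$D$ has degree zero and infinite order. In degree~$8$ we show that this condition
is also necessary.

\subsubsection*{Main result: The conjecture for very general $D$
(\S\ref{subsec:proof})}
The two obstructions combine to the following theorem. As usual, ``very general''
means outside a countable union of proper Zariski closed subsets.

\begin{theorem}
\label{thm:main}
Let $Y\not\simeq\PP^2$ be a Fano manifold of dimension $n\ge2$ satisfying one of
the following conditions.
\begin{enumerate}
\item[(a)] $Y$ is $\PP^n$ or a complete intersection in a projective space.
\item[(b)] $Y$ is a surface.
\item[(c)] $-K_Y$ is very ample and $b_n(Y)>b_{n-2}(Y)$.
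\item[(d)] $-K_Y\sim\iota H$ with $\iota\ge5$ and $|H|$ base point free.
\end{enumerate}
Then for very general $D\in|-K_Y|$, every dominant endomorphism of $Y\setminus D$
is an automorphism. In particular, $Y\setminus D$ satisfies the generalized
Jacobian conjecture.
\end{theorem}

\begin{remark}
For $Y=\PP^2$ the conclusion fails for every smooth $D$. For $Y=\PP^1\times\PP^1$
it fails for a Zariski dense set of $D$, so ``very general'' cannot be replaced by
``general''. We do not settle the Fano manifolds outside (a)--(d), such as
$\PP^1\times\PP^2$.
\end{remark}

In \S\ref{subsec:proof} we deduce the answer to Miyanishi's question for very
general hypersurface complements and affine hypersurfaces in the whole range
$\bar\kappa\ge0$.


\section{Miyanishi's problem for $(Y,D)$}
\label{sec:problem}

Throughout, $Y$ is a Fano manifold of dimension $n\ge2$, the divisor $D\in|-K_Y|$
is smooth, and $U=Y\setminus D$. Since $D$ is ample, $D$ is connected and $U$ is
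affine. We fix a generator $\Omega$ of the one-dimensional space $H^0(Y,K_Y+D)$.
Its residue $\Omega_D$ is a holomorphic volume form on $D$.

\subsection{The multiplier of an endomorphism}
\label{subsec:multiplier}
Let $f:U\to U$ be dominant. Choose a composition $p:W\to Y$ of blow-ups in smooth
centers lying over $D$ such that $W\setminus U$ has simple normal crossings and
\[
g=f\circ p:W\longrightarrow Y
\]
is a morphism. Note that $g^{-1}(D)\subseteq W\setminus U$. Let $\hat D\subset W$
be the strict transform of $D$, and let $e$ be its multiplicity in $g^*D$. The
first assertion of the next lemma is the standard functoriality of logarithmic
forms \cite[Ch.\,11]{Ii}.

\begin{lemma}
\label{lem:multiplier}
We have $f^*\Omega=c\,\Omega$ for some $c\in\CC^*$, so $f$ is \'etale. Moreover
$1\le e\le\deg f$ and
\begin{equation}
\label{eq:multiplier}
|c|^2=e\cdot\deg f.
\end{equation}
If $e=1$ then $f$ is an automorphism. Thus $|c|=1$ if $f$ is an automorphism, and
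$|c|^2>\deg f>1$ otherwise.
\end{lemma}

\begin{proof}
The form $g^*\Omega$ is non-zero, is regular on $U$, and has logarithmic poles
along $W\setminus U$. It therefore defines a section of $K_Y+D$, which proves the
first assertion.

Let $E\subset W$ be a prime divisor with $g(E)=D$, of multiplicity $e_E$ in $g^*D$.
There is at least one such divisor, and the residue of $g^*\Omega$ along it is
$e_E\,(g|_E)^*\Omega_D\neq0$. Since $D$ is smooth, $\hat D$ is the only polar
divisor of $p^*\Omega$. Hence $E=\hat D$. Let $\varphi:D\dashrightarrow D$ be the
induced dominant rational map. From $g_*g^*D=(\deg f)\,D$ and from the residues we
obtain
\[
\deg f=e\cdot\deg\varphi,\qquad c\,\Omega_D=e\,\varphi^*\Omega_D.
\]
Integrating $\Omega_D\wedge\overline\Omega_D$ over $D$, the second equation gives
$|c|^2=e^2\deg\varphi$. This proves \eqref{eq:multiplier}.

Finally, $\ord_D(f^*h)=e\cdot\ord_D(h)$ for $h\in\shO(U)$. If $e=1$, then $f^*$
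maps each finite-dimensional space $H^0(Y,kD)$ injectively into itself, hence onto
itself. These spaces exhaust $\shO(U)$, so $f^*$ is bijective.
\end{proof}

We call $c$ the \emph{multiplier} of $f$. The multiplier of the $k$-th iterate is
$c^k$.

\subsection{Finite covers}

\begin{lemma}
\label{lem:covers}
The group $\pi_1(U)$ is finite cyclic. Consequently:
\begin{enumerate}
\item $U$ satisfies the generalized Jacobian conjecture if and only if it has
property~(J).
\item If a connected finite \'etale cover of $U$ has property~(J), so has $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fano manifolds are simply connected, so a meridian $\mu$ of $D$ generates
$\pi_1(U)$ as a normal subgroup. For a tubular neighborhood $N$ of $D$, the map
$\pi_1(N\setminus D)\to\pi_1(U)$ is onto by the Lefschetz theorem, and $\mu$ is
central in $\pi_1(N\setminus D)$. Thus $\mu$ generates $\pi_1(U)$. A curve meeting
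$D$ transversally in $d>0$ points shows $\mu^d=1$.

A finite \'etale endomorphism is injective on $\pi_1(U)$, so it has degree one.
Together with Lemma~\ref{lem:multiplier} this gives (1). Any endomorphism of a
cyclic group maps each subgroup into itself. Hence $f$ lifts to an endomorphism of
the same degree of any connected finite \'etale cover, and (2) follows from
Lemma~\ref{lem:multiplier}.
\end{proof}

\subsection{Counterexamples}

\begin{example}[{\cite[\S2.2]{Mi03}}]
\label{ex:plane}
Let $D=V(F)\subset\PP^2$ be a smooth cubic. The cubic surface $S=V(w^3-F)$ contains
$D$ as the hyperplane section $w=0$, and $S\setminus D\to U$ is \'etale of
degree~$3$. Contract six disjoint lines on $S$. The image of $D$ is a plane cubic
isomorphic to $D$, hence projectively equivalent to it. So $U$ is isomorphic to an
open subset of $S\setminus D$, and $U$ has an endomorphism of degree~$3$.
\end{example}

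\begin{example}
Let $Y=Y'\times\PP^1$ with $-K_{Y'}$ very ample, and let $A,B\in H^0(-K_{Y'})$ be
general. Then $D=V(Au^2+Bv^2)$ is smooth and anticanonical. Put
\[
\tilde u=u\,(Au^2-3Bv^2),\qquad \tilde v=v\,(3Au^2-Bv^2).
\]
Since $A\tilde u^2+B\tilde v^2=(Au^2+Bv^2)^3$, the rule
$[u:v]\mapsto[\tilde u:\tilde v]$ defines an endomorphism of $U$ over $Y'$ of
degree~$3$. Thus there are counterexamples in every dimension. Maps of Chebyshev
type also underlie constructions in \cite{DP}.
\end{example}


\section{Endomorphisms in degenerating families}

We use the following standard fact, see \cite[Lem.\,2.1]{Vi}. Consider a family of
varieties over an irreducible base, and a countable algebraically closed subfield
$\Bbbk\subset\CC$ over which it is defined. Call a complex point of the base
\emph{generic} if it lies on no proper closed subset defined over $\Bbbk$. The
fiber over a generic point is obtained from the geometric generic fiber by an
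isomorphism of ground fields. So property~(J) holds for one such fiber if and only
if it holds for all of them, and if and only if it holds for the geometric generic
fiber.

\subsection{Starting point: A plt degeneration}
\label{subsec:degenerations}
Let $(C,0)$ be a smooth affine pointed curve. A \emph{plt degeneration} consists of
a flat projective morphism $\shY\to C$ from a normal variety and a prime divisor
$\shD\subset\shY$ dominating $C$, subject to three conditions.
\begin{enumerate}
\item[(i)] Over $C\setminus\{0\}$, the pair $(\shY,\shD)$ is a smooth family of Fano
manifolds of dimension $n\ge2$ with smooth anticanonical divisors.
\item[(ii)] $K_\shY+\shD\sim0$, and $\shU=\shY\setminus\shD$ is affine.
\item[(iii)] The fiber $Y_0$ is a normal variety, $D_0=\shD|_{Y_0}$ is a prime
divisor, and $(Y_0,D_0)$ is plt.
\end{enumerate}
We use \cite{KM} for singularities of pairs, and we freely shrink $C$ around $0$.
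By (ii) there is a relative $n$-form $\Omega$ with divisor $-\shD$. The three
conditions are preserved by finite base change $(C',0)\to(C,0)$. Indeed, the new
total space is normal because its fibers are, and the divisor of $\Omega$ can be
computed on the smooth locus of the family.

\subsection{Specialization of endomorphisms}
\label{subsec:specialization}
The proof of the next result follows the divisors of log discrepancy zero, which
make up the essential skeleton of \cite{KS,MN}. Discrepancies were used in a
similar way by X.~Chen \cite{Ch} for self-maps of degenerating K3 surfaces. A
specialization theorem for rational self-maps, based on ruledness instead, is due
to N.~Chen and Stapleton \cite{CS}. We need the limit to be a morphism.

\begin{proposition}
\label{prop:specialization}
Suppose that the geometric generic fiber of $\shU\to C$ in a plt degeneration does
not have property~(J). Then, after a finite base change, there is a morphism
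$f:\shU\to\shU$ over $C$ with $f^*\Omega=c\,\Omega$ for a constant $c$ with $|c|>1$.
\end{proposition}

\begin{proof}
After base change and shrinking, we have an endomorphism $f$ over
$C\setminus\{0\}$ that is dominant of degree greater than one on each fiber. By
Lemma~\ref{lem:multiplier}, $f^*\Omega=c\,\Omega$ for a regular function $c$ on
$C\setminus\{0\}$ such that $|c|^2$ takes integer values greater than one. So $c$
is constant. It remains to extend $f$ over $0$.

Let $K=\CC(C)$, let $U_K$ be the generic fiber of $\shU$, and let $s$ be a local
parameter at $0$. The form $\Theta=\Omega\wedge ds/s$ has divisor $-\shD-Y_0$. For a
divisorial valuation $v=\lambda\ord_E$ of $\CC(\shY)$, $\lambda\in\QQ_{>0}$, put
\[
A(v)=\lambda\,(1+\ord_E\Theta).
\]
This is the log discrepancy of $v$ for the pair $(\shY,\shD+Y_0)$. Since
$f^*\Theta=c\,\Theta$, the ramification formula gives $A(v\circ f^*)=A(v)$. Let
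$\shS$ be the set of divisorial valuations with $v|_K=\ord_0$ and $A(v)=0$. It
contains $v_0=\ord_{Y_0}$, and
\begin{equation}
\label{eq:skeleton}
v\in\shS\iff v\circ f^*\in\shS.
\end{equation}
We claim that
\begin{equation}
\label{eq:maximal}
v(h)\le v_0(h)\qquad\text{for all }v\in\shS,\ h\in\shO(U_K).
\end{equation}

First we show that the center $Z\subseteq Y_0$ of $v$ is $Y_0$ or $D_0$. Otherwise,
on an affine neighborhood of the generic point of $Z$, there is a function $\phi$
that vanishes on $Z$ but not identically on $Y_0$ or on $D_0$. By (iii), the pair
$(Y_0,D_0+\epsilon\divi\phi|_{Y_0})$ is log canonical for small rational
$\epsilon>0$. Inversion of adjunction \cite{Ka} says that a pair $(X,S+B)$ with $S$
a normal prime divisor is log canonical near $S$ if the pair induced on $S$ is log
canonical. Here $\shY$ is smooth at the codimension one points of $Y_0$, so the
induced pair is given by restriction. Hence $(\shY,Y_0+\shD+\epsilon\divi\phi)$ is
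log canonical near $Y_0$. Then $A(v)\ge\epsilon\,v(\phi)>0$, a contradiction.

If $Z=Y_0$ then $v=v_0$. Let $Z=D_0$. By (iii), the local ring of $\shY$ at the
generic point of $D_0$ is regular, with parameters $s$ and a local equation $y$ of
$\shD$. A valuation of log discrepancy zero for a normal crossings pair is
monomial. So $v$ is monomial in $s,y$, with $v(s)=1$ and $v(y)>0$. Multiplying
$h\neq0$ by a power of $s$, we may assume $v_0(h)=0$. Then $h|_{Y_0}$ is a non-zero
function without poles outside $D_0$. As $Y_0$ is projective, its order $l$ along
$D_0$ is at most zero. The expansion of $h$ in $s$ and $y$ contains the monomial
$y^l$, so $v(h)\le l\,v(y)\le0$. This proves \eqref{eq:maximal}.

Since $f^*$ is a finite field extension, there is a divisorial valuation $v$ with
$v\circ f^*=v_0$. By \eqref{eq:skeleton}, both $v$ and $v_0\circ f^*$ lie in
$\shS$. Applying \eqref{eq:maximal} to each of them, we find for $h\in\shO(U_K)$
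\[
v_0(h)=v(f^*h)\le v_0(f^*h)\le v_0(h).
\]
In particular, for $h\in\shO(\shU)$ the function $f^*h$ has no pole along $Y_0$.
Since $\shU$ is normal and affine, $f$ extends to $\shU$.
\end{proof}

\begin{corollary}
\label{cor:one}
If $Y\setminus D_0$ has property~(J) for one smooth $D_0\in|-K_Y|$, then so has
$Y\setminus D$ for very general $D\in|-K_Y|$.
\end{corollary}

\begin{proof}
Otherwise (J) fails at every generic point of $|-K_Y|$. On a line joining $D_0$ to
a generic point, all but countably many points are generic.
Proposition~\ref{prop:specialization} thus applies to this pencil. It gives a
dominant endomorphism of $Y\setminus D_0$ with $|c|>1$, which is not an
automorphism by Lemma~\ref{lem:multiplier}.
\end{proof}

\subsection{Vanishing spheres}
\label{subsec:spheres}
Near a node $x_1^2+\dots+x_{n+1}^2=t$, the real locus for $t>0$ is a sphere with
non-zero period. An endomorphism that preserves this sphere cannot rescale
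$\Omega$. The following proposition is an infinitesimal version of this remark,
which also allows a curve of nodes.

\begin{proposition}
\label{prop:nodes}
Consider a plt degeneration with $\shU$ smooth, and let $t$ be a local parameter at
$0\in C$. Assume that the critical locus $\Sigma$ of $\shU\to C$ is non-empty, and
that:
\begin{enumerate}
\item at each point of $\Sigma$ there are analytic coordinates
$(x_1,\dots,x_r,u_1,\dots,u_{n+1-r})$ on $\shU$ with $t=x_1^2+\dots+x_r^2$;
\item each component of $\Sigma$ is a point or a curve of negative Euler
characteristic.
\end{enumerate}
Then the very general fiber of $\shU\to C$ has property~(J).
\end{proposition}

\begin{proof}
Suppose not, and let $f$ be as in Proposition~\ref{prop:specialization}. In a
suitable analytic coordinate, the base change is $t=s^d$. Write
$q(x)=\sum x_i^2$. Near $\Sigma=\{x=s=0\}$, the new total space is the hypersurface
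$G=0$ with $G=q(x)-s^d$, and
\[
\Omega=\rho\cdot\Res\frac{dx_1\wedge\dots\wedge dx_r\wedge du_1\wedge\dots\wedge
du_{n+1-r}}{G}
\]
for a holomorphic unit $\rho$.

Let $J$ be the ideal sheaf of functions $h$ such that $h\Omega$ is the image of a
relative K\"ahler $n$-form. Outside $\Sigma$ it is the unit ideal. In the above
chart it is generated by the partial derivatives of $G$ in $x$ and $u$, so
$J=(x_1,\dots,x_r)$. K\"ahler forms pull back to K\"ahler forms and
$f^*\Omega=c\,\Omega$, so $f^*J\subseteq J$. In particular
$f(\Sigma)\subseteq\Sigma$.

Choose charts at $a\in\Sigma$ and at $f(a)$, and lift $f$ to a holomorphic map
$(x,u,s)\mapsto(\tilde x,\tilde u,s)$ of the ambient spaces. Some iterate of $f$
maps a component $\Sigma_1$ of $\Sigma$ into itself. We replace $f$ by this iterate
and take $a\in\Sigma_1$, so that $r$ is the same in both charts. Since
$f^*J\subseteq J$, we can choose the lift with
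\[
\tilde x=L(x,u,s)\cdot x
\]
for a matrix $L$ of holomorphic functions. The lift respects the hypersurfaces, so
there is a holomorphic function $\lambda$ with
\[
q(\tilde x)-s^d=\lambda\cdot\big(q(x)-s^d\big).
\]
Setting $x=0$ gives $\lambda(0,u,s)=1$. Setting $s=0$ and comparing the terms
quadratic in $x$ then shows that $L(0,u,0)$ preserves $q$. So $\det L=\pm1$ on
$\Sigma_1$.

By the transformation rule for residues, $f^*\Omega=c\,\Omega$ reads
\[
(\rho\circ f)\cdot\det\frac{\partial(\tilde x,\tilde u)}{\partial(x,u)}
=c\,\lambda\,\rho\qquad\text{on }G=0.
\]
On $\Sigma_1$ we have $\partial\tilde x/\partial u=0$ and
$\partial\tilde x/\partial x=L$. Hence
\begin{equation}
\label{eq:on-Sigma}
\pm(\rho\circ f)\cdot\det\frac{\partial\tilde u}{\partial u}=c\,\rho
\qquad\text{on }\Sigma_1.
\end{equation}
Thus $f|_{\Sigma_1}$ is \'etale. A non-constant endomorphism of a smooth curve of
negative Euler characteristic is an automorphism of finite order. So after passing
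to a further iterate, $f$ is the identity on $\Sigma_1$. We may then use the same
chart at $a$ and $f(a)$, and \eqref{eq:on-Sigma} gives $c=\pm1$. This contradicts
$|c|>1$.
\end{proof}

\begin{example}
\label{ex:quadric}
Let $\shY=V(x_1^2+\dots+x_{n+1}^2-tx_0^2)\subset\PP^{n+1}\times\Aff^1$, and let
$\shD$ be cut out by a general form of degree $n$. Then $D_0$ is smooth and misses
the vertex of the cone $Y_0$. Near $t=0$ this is a plt degeneration, and $\Sigma$ is
the vertex. So every smooth quadric of dimension $n\ge2$ contains a smooth
anticanonical divisor whose complement has property~(J).
\end{example}

\subsection{Projective spaces and Fano manifolds of large index}
\label{subsec:index}
We next degenerate $Y$ to the cone over a singular quadric section, by a variant of
the weighted construction of Mori \cite{Mo}, and pass to a cyclic cover.

\begin{proposition}
\label{prop:index}
Let $-K_Y\sim\iota H$ with $|H|$ base point free. Assume that $\iota\ge5$, or that
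$Y=\PP^3$ and $\iota=4$. Then $Y\setminus D$ has property~(J) for some smooth
$D\in|-K_Y|$.
\end{proposition}

\begin{proof}
Note that $n\ge\iota-1\ge3$. Put $R=\bigoplus_jH^0(Y,jH)$. The cone
$\hat Y=\Spec R$ is Gorenstein and smooth away from its vertex $o$. Its canonical
module has a generator $\theta$ of degree $\iota$.

\emph{Construction of the family.}
General sections $x_1,\dots,x_n\in R_1$ cut out a reduced finite set
$Z\subset Y$. Choose $x_0\in R_1$ without zeros on $Z$. By Bertini's theorem, after
a linear change of $x_1,\dots,x_n$, the zero locus $Q\subset Y$ of
$q=x_1^2+\dots+x_n^2$ is smooth outside $Z$. Put $m=\lfloor(\iota-1)/2\rfloor$ if
$\iota\ge5$, and $m=2$ if $Y=\PP^3$. In both cases $m\ge2$. With a new variable $z$
of degree~$2$, let
\[
\Psi=\sum_{j=0}^m\sigma_jz^j,\qquad \sigma_j\in R_{\iota-2j},
\]
where the $\sigma_j$ are general subject to $\sigma_0|_Z=0$. With $\deg w=1$ and
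$\deg t=0$, define
\[
\shY=\Proj R[z,w,t]\big/\big(q-tz,\ \Psi-w^\iota\big),\qquad \shD=V(w).
\]
The sequence $q-tz,\Psi-w^\iota,t,w$ is regular, so $\shY$ and $\shD$ are flat over
the $t$-line. Adjunction gives $K_\shY\sim-\shD$, and $\shU$ is the affine variety
$\{q=tz,\ \Psi=1\}$.

For $t\neq0$ we can eliminate $z$. The fiber is then the cyclic cover
$w^\iota=F_t$ of $Y$, where
\[
F_t=\sum_j\sigma_j\,(q/t)^j\in H^0(Y,-K_Y).
\]
The divisor of $\sigma_0$ is smooth and $F_t\to\sigma_0$ for $t\to\infty$. So
$V(F_t)$ is smooth for all but finitely many $t\neq0$, and we remove the exceptions
from the base. The remaining fibers over $t\neq0$ are Fano manifolds with smooth
anticanonical divisor $w=0$. This verifies (i) and (ii) of
\S\ref{subsec:degenerations}; normality of $\shY$ will follow from that of $Y_0$.

\emph{The critical locus.}
Let $\Lambda=\{x_1=\dots=x_n=0\}\subset\hat Y\times\Aff^1_z$. The hypersurface $q=0$
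is smooth outside $\Lambda$. The set $\Lambda$ consists of one surface $\Lambda_a$
for each $a\in Z$, and these meet along the axis $\{o\}\times\Aff^1_z$. At the points
of $\Lambda$ off the axis, $x_0,\dots,x_n,z$ are local coordinates, $x_0\neq0$, and
\[
\Psi|_{\Lambda_a}=x_0^\iota\,\phi_a(z/x_0^2).
\]
Here $\phi_a$ is a polynomial of degree $m$ with simple roots, one of which is
zero. So $\Psi|_{\Lambda_a}$ has no critical points off the axis, and
\begin{equation}
\label{eq:coordinates}
x_1,\dots,x_n,\Psi\ \text{ are part of a system of local coordinates}
\end{equation}
at these points. If $\iota\ge5$ then $\Psi$ vanishes on the axis. If $Y=\PP^3$ then
$\hat Y$ is smooth and $\Psi=\sigma_2z^2$ on the axis, so \eqref{eq:coordinates}
also holds at its points with $z\neq0$.

It follows from this and Euler's relation that $\{\Psi=1\}$ is smooth. Scaling
defines an \'etale map $\{q=0,\Psi=1\}\times\GG_m\to\{q=0\}$. So the central fiber
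$U_0$ of $\shU$ is smooth outside
\[
\Sigma=\Lambda\cap\{\Psi=1\}.
\]
Since $\phi_a(0)=0$, the function $z$ has no zeros on $\Sigma$. Near $\Sigma$ we can
therefore identify $\shU$ with $\{\Psi=1\}$, and $t=\sum_{i}(x_i/\sqrt z)^2$. Thus
$\shU$ is smooth, $\Sigma$ is the critical locus, and condition~(1) of
Proposition~\ref{prop:nodes} holds with $r=n$.

If $\iota\ge5$, then $z/x_0^2$ makes each component of $\Sigma$ a finite \'etale
cover of $\Aff^1$ minus $m\ge2$ points. If $Y=\PP^3$, then
$\Sigma=\{\alpha x_0^2z+\beta z^2=1\}$ with $\alpha\beta\neq0$, an elliptic curve
minus two points. So condition~(2) holds as well.

\emph{The central fiber is plt.}
Let $V=\{q=\Psi=0\}\subset\hat Y\times\Aff^1_z$, with the origin removed. This is a
Gorenstein scheme of dimension $n$, and we claim that it has canonical
singularities. Outside $\Lambda$ it is smooth by Bertini's theorem. At the points of
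$\Lambda$ off the axis, \eqref{eq:coordinates} identifies $V$ locally with the
product of a line and a quadric cone of rank $n\ge3$, which is canonical.

The axis meets $V$ only if $\iota\ge5$. Replace $\hat Y$ by the total space of
$\shO_Y(-H)$, with local fiber coordinate $\xi$. Then
\[
q=\xi^2q',\qquad \Psi=\xi^{\iota-2m}\,\Psi',\qquad
\Psi'\equiv\sigma_m'z^m\mod\xi,
\]
where $q'$ and $\sigma_m'$ are local equations of $Q$ and $V(\sigma_m)$ on $Y$. The
scheme $\{q'=\Psi'=0,\ z\neq0\}$ meets $\xi=0$ in
$(Q\cap V(\sigma_m))\times\GG_m$. This intersection is smooth of dimension $n-1$,
because $\sigma_m$ is general. So we have resolved $V$ near the axis. In
particular $V$ is singular only along curves, hence normal. The form $\theta$
vanishes to order $\iota-1$ along $\xi=0$. The generator
$\Res\big(\theta\wedge dz/q\Psi\big)$ of $\omega_V$ therefore vanishes along the
exceptional divisor to order
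\[
(\iota-1)-2-(\iota-2m)=2m-3>0.
\]
This proves the claim.

Now let $V'=\{q=0,\ \Psi=w^\iota\}$, again with the origin removed. It contains $V$
as the Cartier divisor $w=0$. Hence $V'$ is normal near $V$, and $(V',V)$ is plt
near $V$ by inversion of adjunction \cite[Thm.\,5.50]{KM}. The complement
$V'\setminus V=U_0\times\GG_m$ has canonical singularities by our description of
$\Sigma$. The pair $(Y_0,D_0)$ is the quotient of $(V',V)$ by $\GG_m$. The action is
free except for the stabilizer $\{\pm1\}$ along the axis, which has codimension
$n$. So $Y_0$ and $D_0$ are normal, and $(Y_0,D_0)$ is plt by
\cite[Prop.\,5.20]{KM}. Both are connected, since their graded coordinate rings are
Cohen--Macaulay of dimension at least two. This verifies (iii).

By Proposition~\ref{prop:nodes}, a very general fiber of $\shU$ has property~(J). It
is a connected finite \'etale cover of $Y\setminus V(F_t)$, and
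Lemma~\ref{lem:covers}\,(2) finishes the proof.
\end{proof}


\section{Period integrals of the volume form}

\subsection{Torsion periods}
\label{subsec:torsion}
Consider the period map
\[
\Pi:H_n(U,\QQ)\longrightarrow\CC,\qquad \Pi(\gamma)=\int_\gamma\Omega.
\]
Poincar\'e duality and extension by zero give a map
$H_n(U,\QQ)=H^n_c(U,\QQ)\to H^n(Y,\QQ)$. Its kernel $\shT$ consists of the tubes
over $(n-1)$-cycles in $D$. Its image $P$ is the kernel of restriction to $D$. By the
Lefschetz theorems, $P$ is the primitive cohomology for the ample class $[D]$. We
thus have an exact sequence
\begin{equation}
\label{eq:tubes}
0\longrightarrow\shT\longrightarrow H_n(U,\QQ)\longrightarrow P\longrightarrow0,
\qquad \dim P=b_n(Y)-b_{n-2}(Y).
\end{equation}
We say that $(Y,D)$ has \emph{torsion periods} if $\Pi(H_n(U,\QQ))=\Pi(\shT)$.

\subsection{Main computation: The action on primitive cohomology}
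Let $f$ be a dominant endomorphism of $U$, and let $p,g:W\to Y$ be as in
\S\ref{subsec:multiplier}. If a cycle $\gamma$ in $U$ has class $\alpha\in P$ in $Y$,
then it has class $p^*\alpha$ in $W$, and $f_*\gamma$ has class $g_*p^*\alpha$ in
$Y$. Hence $f_*$ preserves \eqref{eq:tubes} and acts on $P$ by the morphism of Hodge
structures
\[
T=g_*p^*.
\]
The following estimate is a variant of Serre's argument for polarized endomorphisms
\cite{Se}. Since $f$ need not be proper, we get an inequality.

\begin{proposition}
\label{prop:bound}
Every eigenvalue $\lambda$ of $T$ on $P\otimes\CC$ satisfies $|\lambda|^2\le\deg f$.
\end{proposition}

\begin{proof}
We may choose an eigenvector $\alpha$ of pure type $(a,b)$. Let $\kappa$ be a
K\"ahler form on $Y$ in the class $[D]$, and let $\eta$ be the harmonic
representative of $\alpha$. We use the Hodge--Riemann relations in the following
form. On a compact K\"ahler $n$-fold, the harmonic representative of a primitive
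class $\beta$ of type $(a,b)$, $a+b=n$, has squared $L^2$-norm
\begin{equation}
\label{eq:HR}
i^{a-b}(-1)^{n(n-1)/2}\int\beta\cup\bar\beta.
\end{equation}
We scale $\alpha$ so that $\|\eta\|_\kappa=1$.

Since $p$ is a composition of blow-ups over $D$, there is an ample divisor on $W$
supported on $W\setminus U$. Let $\kappa'$ be a K\"ahler form in its class, and put
\[
\kappa_\epsilon=g^*\kappa+\epsilon\,\kappa',\qquad\epsilon>0.
\]
This is a K\"ahler form. Because $g^{-1}(D)\subseteq W\setminus U$, its class is a
combination of divisors disjoint from $U$. The class $p^*\alpha$ comes from
$H^n_c(U)$, so $p^*\alpha\cup[\kappa_\epsilon]=0$. Thus $p^*\alpha$ is primitive for
every $\kappa_\epsilon$. As $p$ is birational, \eqref{eq:HR} shows that its
$\kappa_\epsilon$-harmonic representative $\eta_\epsilon$ has norm one. By the
projection formula and the Cauchy--Schwarz inequality,
\[
|\lambda|=\Big|\int_YT\alpha\cup\bar\alpha\Big|
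=\Big|\int_W\eta_\epsilon\wedge g^*\bar\eta\Big|
\le\|g^*\eta\|_{\kappa_\epsilon}.
\]
On $U$ the map $g$ is \'etale and $\kappa_\epsilon\ge g^*\kappa$. This gives the
pointwise bound $|g^*\eta|_{\kappa_\epsilon}\le|\eta|_\kappa\circ g$. Therefore
\[
|\lambda|^2\le\int_W\big(|\eta|^2_\kappa\circ g\big)\,\frac{\kappa_\epsilon^n}{n!}.
\]
For $\epsilon\to0$ the right-hand side tends to
$\deg f\cdot\|\eta\|_\kappa^2=\deg f$.
\end{proof}

\begin{theorem}
\label{thm:criterion}
If $(Y,D)$ does not have torsion periods, then every dominant endomorphism of
$Y\setminus D$ is an automorphism.
\end{theorem}

\begin{proof}
Let $f$ have multiplier $c$, so that $\Pi\circ f_*=c\cdot\Pi$. Since $f_*$ preserves
$\shT$, multiplication by $c$ preserves the finite-dimensional $\QQ$-vector space
$\Pi(\shT)\subset\CC$.

Choose $\gamma$ with $\Pi(\gamma)\notin\Pi(\shT)$, and let $\chi\in\QQ[X]$ be the
characteristic polynomial of $T$ on $P$. Then $\chi(f_*)\gamma\in\shT$, so
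\[
\chi(c)\cdot\Pi(\gamma)\in\Pi(\shT).
\]
If $\chi(c)$ were non-zero, multiplication by it would be a bijection of
$\Pi(\shT)$, and $\Pi(\gamma)$ would lie in $\Pi(\shT)$. Hence $c$ is an eigenvalue
of $T$, and $|c|^2\le\deg f$ by Proposition~\ref{prop:bound}. By
Lemma~\ref{lem:multiplier}, $f$ is an automorphism.
\end{proof}

\subsection{Existence of non-torsion periods}
\label{subsec:nontorsion}

\begin{lemma}
\label{lem:injective}
If $-K_Y$ is very ample, then $\Pi$ is injective for some smooth $D\in|-K_Y|$. If
in addition $b_n(Y)>b_{n-2}(Y)$, this pair $(Y,D)$ does not have torsion periods.
\end{lemma}

\begin{proof}
Fix $\sigma_0\in H^0(Y,-K_Y)$ with smooth zero locus and complement $U$, and a small
ball $B$ around $\sigma_0$. For $\sigma\in B$, the volume form on
$Y\setminus V(\sigma)$ is $\sigma^{-1}$, and parallel transport identifies the
homology of this variety with that of $U$. Each $\gamma\in H_n(U,\QQ)$ thus defines a
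holomorphic function $\Pi_\gamma(\sigma)=\int_\gamma\sigma^{-1}$ on $B$.

Suppose $\Pi_\gamma\equiv0$. Differentiating at $\sigma_0$ gives
\[
\int_\gamma\frac{\sigma_1\cdots\sigma_k}{\sigma_0^k}\,\sigma_0^{-1}=0
\qquad\text{for all }k\ge0,\ \sigma_1,\dots,\sigma_k\in H^0(Y,-K_Y).
\]
By very ampleness, the functions $\sigma_i/\sigma_0$ generate $\shO(U)$. So every
algebraic $n$-form on $U$ has zero integral over $\gamma$. These forms represent all
of $H^n(U,\CC)$ since $U$ is smooth and affine \cite{Gr}. Hence $\gamma=0$.

Thus the countably many functions $\Pi_\gamma$ with $\gamma\neq0$ are non-zero, and
there is a point of $B$ at which none of them vanishes. The second statement follows
from \eqref{eq:tubes}.
\end{proof}

\subsection{Del Pezzo surfaces}
\label{subsec:surfaces}
Let $n=2$, so that $D$ is an elliptic curve, and let $D^\perp\subset\Pic(Y)$ be the
group of classes of degree zero on $D$. Restriction defines the \emph{period point}
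\[
\wp:D^\perp\longrightarrow\Pic^0(D).
\]
Its relation to $\Pi$ is classical; see \cite{Lo} for the analogue when $D$ is a
cycle of rational curves. We have $P=D^\perp\otimes\QQ$. The space $\Pi(\shT)$ is
spanned by $2\pi i$ times the periods of $\Omega_D$, so
$\CC/\Pi(\shT)=\Pic^0(D)\otimes\QQ$. Write a class in $D^\perp$ as $C_1-C_2$, with
curves $C_i$ transverse to $D$. Join the points of $C_2\cap D$ to those of
$C_1\cap D$ by paths in $D$, and replace small discs in the $C_i$ around these points
by tubes over the paths. This gives a cycle in $U$ whose period is $\pm2\pi i$ times
the integral of $\Omega_D$ along the paths. By Abel's theorem, the map
$P\to\CC/\Pi(\shT)$ induced by $\Pi$ is therefore $\pm\wp\otimes\QQ$. So $(Y,D)$ has
torsion periods if and only if $\wp$ has finite image.

\begin{proposition}
\label{prop:surfaces}
Let $Y$ be a del Pezzo surface.
\begin{enumerate}
\item If $\wp$ has infinite image, then $Y\setminus D$ has property~(J).
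\item If $Y\not\simeq\PP^2$, then $\wp$ has infinite image for some smooth
$D\in|-K_Y|$.
\item If $K_Y^2=8$ and $\wp$ has finite image, then $Y\setminus D$ does not have
property~(J).
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is Theorem~\ref{thm:criterion}, and (2) follows from
Lemma~\ref{lem:injective} if $K_Y^2\ge3$. Let $K_Y^2\le2$. A member of $|-K_Y|$ that
is not integral is a sum of two $(-1)$-curves, and there are only finitely many of
those. Blowing up the base points of a general pencil thus gives an elliptic surface
with integral fibers. Let $0\neq L\in D^\perp$, and suppose that $L$ has finite order
on every smooth member of the pencil. Then a fixed multiple of $L$ is trivial on
infinitely many fibers, hence on the generic fiber. Its pull-back is then a multiple
of the fiber class. So $L^2=0$, contrary to the Hodge index theorem.

For (3), write $Y$ as a $\PP^1$-bundle $\pi:Y\to\PP^1$ with a relative $\shO(1)$. The
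restriction $\tau:D\to\PP^1$ is a double cover. For a line bundle $M$ on $D$, let
$U_M$ be the open subset of the bundle of lines in $\tau_*M$ whose points over
$b\in\PP^1$ are the lines spanned by a generator of $M|_{\tau^{-1}(b)}$. Tensoring $M$
with a line bundle from $\PP^1$ does not change $U_M$. Taking $k$-th powers of
generators defines a morphism
\[
U_M\longrightarrow U_{M^{\otimes k}}.
\]
On a general fiber it is the $k$-th power map of $\GG_m$, so it has degree $k$.

Take $M=\shO(1)|_D$. Then $\pi_*\shO(1)=\tau_*M$, because $\shO(1)(-D)$ has degree
$-1$ on the fibers of $\pi$. A point of $\pi^{-1}(b)$ corresponds to the line of
sections of $\shO(1)|_{\pi^{-1}(b)}$ vanishing at it, and this identifies
$Y\setminus D$ with $U_M$. The bundle $M^{\otimes2}\otimes\tau^*\shO(-\deg M)$ lies in
the image of $\wp$, so it has finite order $l$. For $k=2l+1$ we obtain
$U_{M^{\otimes k}}\simeq U_M$, and hence an endomorphism of degree $k>1$.
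\end{proof}

\begin{remark}
A smooth anticanonical curve in $\PP^1\times\PP^1$ is given by an elliptic curve and
two distinct line bundles of degree two on it. Their difference generates the image
of $\wp$. So the conjecture fails exactly when the composition of the two covering
involutions has finite order, which is the closing condition in Poncelet's theorem.
Such curves are Zariski dense in $|-K_Y|$.
\end{remark}

\begin{example}
The affine cubic surface
\[
yz(y+z)=x(x^2-z^2-1)
\]
has property~(J). Its closure in $\PP^3$ is smooth, and the curve at infinity is the
elliptic curve $y^2+y=x^3-x$. The lines $x=z=0$ and $x=y=0$ lie on the surface. They
meet this curve in its neutral element and in $(0,0)$, respectively. The point
$(0,0)$ has infinite order by the Nagell--Lutz theorem, as its seventh multiple is
$(-5/9,8/27)$.
\end{example}

\subsection{Corollary: The generalized Jacobian conjecture for very general $D$}
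\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:one}, it suffices in each case to find one smooth $D$ whose
complement has property~(J). In case (b) this is Proposition~\ref{prop:surfaces}. In
case (c) it follows from Lemma~\ref{lem:injective} and Theorem~\ref{thm:criterion}.
Case (d) is Proposition~\ref{prop:index}.

In case (a), $-K_Y$ is very ample. The primitive middle cohomology of a smooth
complete intersection vanishes only for linear spaces and odd-dimensional quadrics
\cite{De}, so all other complete intersections fall under (c). Quadrics are treated
in Example~\ref{ex:quadric}, and $\PP^n$ with $n\ge3$ in
Proposition~\ref{prop:index}.
\end{proof}

\begin{corollary}
Let $n\ge2$ and $d\ge n+1$.
\begin{enumerate}
\item The complement of a very general hypersurface of degree $d$ in $\PP^n$
satisfies the generalized Jacobian conjecture if and only if $(n,d)\neq(2,3)$.
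\item A very general hypersurface of degree $d$ in $\Aff^{n+1}$ satisfies the
generalized Jacobian conjecture.
\end{enumerate}
\end{corollary}

\begin{proof}
For $d>n+1$ these varieties are of log general type, and Iitaka's theorem applies.
For $d=n+1$ use Theorem~\ref{thm:main}\,(a), with $Y=\PP^n$ in (1) and with $Y$ the
projective closure in (2). The exception is Example~\ref{ex:plane}, in view of
Lemma~\ref{lem:covers}\,(1).
\end{proof}


\end{document}
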